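\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\rk}{rk}

\title[Sharp Symmetry Thresholds on $\Sph^N$]{Sharp Symmetry Thresholds for a $Q$-Curvature-Type Equation on $\Sph^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solutions of
$$\alpha P_Nu+(N-1)!\Big(1-\frac{e^{Nu}}{\int_{\Sph^N}e^{Nu}dw}\Big)=0\quad\text{on }\Sph^N$$
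are known to be constant when $\alpha\ge\frac12$, $\alpha\ne1$. We show that for $N\ge4$ all solutions remain axially symmetric down to $\alpha=\frac13$, and that $\frac13$ is optimal. More generally, if $\alpha\ge\frac2{N+2}$ and $\alpha\neq1$, a non-constant solution depends on fewer than $\frac1\alpha-1$ linear coordinates, and each of the resulting thresholds $\frac13,\frac14,\frac15,\dots$ is optimal. For $N=3$ we obtain axial symmetry for $\alpha\ge\frac5{12}$. The proof combines a moving sphere argument driven by moment conditions with a multiplicity bound for a nonlocal eigenvalue problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{A $Q$-curvature-type equation}
Let $dw$ be the uniform probability measure on $\Sph^N\subset\R^{N+1}$. Let $P_N$ be the GJMS operator of order $N$, which annihilates constants and multiplies spherical harmonics of degree $l\ge1$ by $\Gamma(l+N)/\Gamma(l)$. This paper concerns the equation
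\begin{equation}\label{eq}
\alpha P_Nu+(N-1)!\Big(1-\frac{e^{Nu}}{\int_{\Sph^N}e^{Nu}dw}\Big)=0\quad\text{on }\Sph^N,\qquad\alpha>0.
\end{equation}
Its solutions are the critical points in $H^{N/2}(\Sph^N)$ of
\[
\J_{\alpha,N}(u)=\frac\alpha2\int_{\Sph^N}uP_Nu\,dw+(N-1)!\int_{\Sph^N}u\,dw-\frac{(N-1)!}N\log\int_{\Sph^N}e^{Nu}dw.
\]
Beckner's inequality \cite{Be} says that $\J_{1,N}\ge0$. Equality holds for the functions $-\log(1-a\cdot x)$, $|a|<1$, which solve \eqref{eq} with $\alpha=1$. Interest in $\alpha<1$ comes from the improvement of this inequality under a center-of-mass constraint \cite{CY,WX}.

On $\Sph^2$, solutions with $\frac12\le\alpha<1$ are constant, by Gui--Wei \cite{GW} and Gui--Moradifam \cite{GM1}. For $\frac13\le\alpha<\frac12$, axial symmetry has been proved under additional hypotheses: for even solutions by Shi--Sun--Tian--Wei \cite{SSTW}, and under a weaker geometric condition by Gui--Moradifam \cite{GM2}.

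For $N\ge3$, rigidity was obtained by Wei--Xu \cite{WX} for $\alpha<1$ near $1$ and by Zhang \cite{Zh} for $\alpha>1$. In the range $\alpha\ge\frac12$, $\alpha\ne1$, Gui--Li--Wei--Ye proved that stable constrained critical points are constant \cite{GLWY1}, and that axially symmetric solutions are constant when $N$ is even or $N\in\{3,5,7\}$ \cite{GLWY2}. Gui--Hu--Li--Wei--Xie--Ye \cite{GHLWXY} then showed that all solutions in this range are constant, for every $N\ge3$. Constancy stops at $\frac12$: Gui--Hu--Xie \cite{GHX} found non-constant axially symmetric solutions for $\frac1{N+1}<\alpha<\frac12$. I know of no symmetry theorem for general solutions with $\alpha<\frac12$ and $N\ge3$.

The first result shows that axial symmetry, which is a hypothesis in \cite{GLWY2}, holds automatically well below $\frac12$.

\begin{theorem}\label{thmA}
Let $N\ge4$ and $\alpha\ge\frac13$, or let $N=3$ and $\alpha\ge\frac5{12}$. If $\alpha\ne1$, then every solution of \eqref{eq} is axially symmetric.
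\end{theorem}

This theorem and the rigidity theorem of \cite{GHLWXY} are the first two cases of a single statement. Define the \emph{rank} $\rk u$ of a function on $\Sph^N$ as the least dimension of a subspace $V\subset\R^{N+1}$ such that $u(x)$ depends only on the orthogonal projection of $x$ onto $V$. Rank $0$ means constant, rank at most $1$ means axially symmetric, and rank at most $k$ means invariant under a rotated copy of $O(N+1-k)$. Put
\[
\alpha_3=\frac5{12},\qquad\alpha_N=\frac2{N+2}\quad(N\ge4).
\]

\begin{theorem}\label{thmB}
Let $N\ge3$, $\alpha\ge\alpha_N$ and $\alpha\ne1$. Then every non-constant solution $u$ of \eqref{eq} satisfies
\[
\rk u<\frac1\alpha-1.
\]
In particular, if $k\ge0$ is an integer, $N\ge2k+2$, $\alpha\ge\frac1{k+2}$ and $\alpha\neq1$, then every solution has rank at most $k$.
\end{theorem}

None of these thresholds can be lowered.

\begin{theorem}\label{thmC}
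Let $k\ge1$ and $N\ge2k+2$. There is a sequence $\alpha^{(i)}\uparrow\frac1{k+2}$ for which \eqref{eq} has solutions of rank $k+1$. For $N=3$ and every $\alpha<\frac13$, there is a solution of rank $2$ with parameter in $(\alpha,\frac5{12})$.
\end{theorem}

Theorem \ref{thmB} also yields Beckner inequalities with no additive constant for symmetric functions.

\begin{corollary}\label{corD}
Let $k\ge1$, $N\ge2k+2$ and $\alpha\ge\frac1{k+2}$. Let $\G\subset O(N+1)$ be a closed subgroup with no nonzero invariant subspace of dimension at most $k$. Then every $\G$-invariant solution of \eqref{eq} is constant, and $\J_{\alpha,N}(u)\ge0$ for every $\G$-invariant $u\in H^{N/2}(\Sph^N)$. For $\G=S_{k+2}\times O(N-k)$ the inequality fails whenever $\alpha<\frac1{k+2}$.
\end{corollary}

\begin{remark}
Theorem \ref{thmA} is sharp for $N\ge4$. For $N=3$ we only locate the optimal threshold in $[\frac13,\frac5{12}]$; I expect it to be $\frac13$. The method does not go below $\frac12$ on $\Sph^2$. We do not address the uniqueness of the non-constant axially symmetric solution.
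\end{remark}

\subsection{Main ideas of the proof}
The bound $\frac1\alpha-1$ is suggested by concentration. A bubble carries a fraction $\alpha$ of the measure $\mu$ proportional to $e^{Nu}dw$, and $\frac1\alpha$ points with barycenter zero span at most $\frac1\alpha-1$ dimensions. The proof does not use this picture. It has two steps.

First we find one plane of symmetry, orthogonal to an eigenvector $v$ for the least eigenvalue of the second moment matrix of $\mu$. We move spheres in the integral form of the equation, as in \cite{CLO,Li,Zh}, and work on a cylinder, as is also done in \cite{LLWY}. For $\alpha<1$ the comparison contains a term of the wrong sign. We overcome it with a lower bound for the integral term, which comes from the first and second moments of $\mu$.

Next we differentiate the equation along conformal vector fields. Such derivatives generalize the function $(1-x^2)u'$ of \cite{GW,GLWY2}. By the first step, the derivative in the direction $v$ has a sign on each hemisphere. Dividing the rotational derivatives by it produces at least $\rk u$ independent eigenfunctions of a nonlocal Dirichlet form, all with eigenvalue $1-\alpha$. We then bound the multiplicity of this eigenvalue.

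Both steps apply the Cauchy--Schwarz inequality to the kernels $(1-x\cdot y)^{-1}$ and $1-x\cdot y$. This device is due to \cite[Lemma 3.7]{GLWY1} and is developed in \cite{GHLWXY}, where it bounds moments of $\mu$. Here it is used with weights chosen so that the uncontrolled third moments cancel. The rigidity theorems quoted above are not used.

\subsection{Outline of the paper}
Section \ref{sec2} contains the integral identities and fixes some constants. The plane of symmetry is found in Section \ref{sec3}, and the multiplicity bound is proved in Section \ref{sec4}. Section \ref{sec5} deduces the main results. Appendices \ref{appA} and \ref{appB} contain two elementary computations.

\section{Preliminaries}\label{sec2}

\subsection{Integral identities}
Weak solutions of \eqref{eq} are smooth, because Beckner's inequality gives $e^{Nu}\in L^p$ for all $p<\infty$ and $P_N$ is elliptic. For a solution $u$, set
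\[
g=\frac{e^{Nu}}{\int e^{Nu}dw},\qquad d\mu=g\,dw,\qquad\beta=\frac N\alpha,\qquad K(x,y)=-\log(1-x\cdot y).
\]
For smooth $h$ of mean zero one has $P_N\int K(\cdot,y)h(y)\,dw(y)=(N-1)!\,h$; see \cite[Lemma 3.2]{GLWY1}. Hence
\begin{equation}\label{green}
\log g(x)=\beta\int K(x,y)\,d\mu(y)+\text{const}.
\end{equation}
The following identities are known (compare \cite{GHX,GLWY1}). We include the short proof.

\begin{lemma}\label{lemconf}
Let $v\in\R^{N+1}$ and let $A$ be skew-symmetric. Put $X=v-(v\cdot x)x+Ax$ and $\chi=N\,v\cdot x-X\log g$. Then
\begin{equation}\label{ibp}
\int\varphi\chi\,d\mu=\int X\varphi\,d\mu\qquad\text{for }\varphi\in W^{1,1}(\Sph^N).
\end{equation}
If $\alpha\ne1$, then
\begin{equation}\label{center}
\int x\,d\mu=0.
\end{equation}
Whenever \eqref{center} holds,
\begin{equation}\label{lin}
\chi(x)+(\beta-N)\,v\cdot x=\beta\int K(x,y)\chi(y)\,d\mu(y).
\end{equation}
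\end{lemma}

\begin{proof}
Since $\operatorname{div}X=-N\,v\cdot x$, \eqref{ibp} is an integration by parts. Direct differentiation gives $(X_x+X_y)K=v\cdot x+v\cdot y$, and $|\nabla K|\le2/|x-y|$ is integrable. Taking $\varphi=1$ and symmetrizing,
\[
N\int v\cdot x\,d\mu=\int X\log g\,d\mu=\beta\iint X_xK\,d\mu\,d\mu=\beta\int v\cdot x\,d\mu.
\]
This gives \eqref{center}. Under \eqref{center}, differentiating \eqref{green} gives $X\log g=\beta\,v\cdot x-\beta\int X_yK\,d\mu(y)$. Now \eqref{lin} follows from \eqref{ibp}.
\end{proof}

Until the end of Subsection \ref{sec51} we assume that $N\ge3$, $\alpha\ge\alpha_N$, and that $u$ is a solution satisfying \eqref{center}. The condition $\alpha\ne1$ plays no other role, so Theorem \ref{thmB} will also hold for $\alpha=1$ under \eqref{center}.

\subsection{Second moments and some constants}
The matrix $M=\int xx^Td\mu$ is positive definite with trace one. Let $m$ be its least eigenvalue and $v$ a corresponding unit eigenvector. Write $x=x_vv+z$ with $z\perp v$, and put $\delta=1-(N+1)m$. Then
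\begin{equation}\label{moments}
0<m\le\frac1{N+1},\qquad\int x_v^2\,d\mu=m,\qquad\int x_vz\,d\mu=0,\qquad0\le M-mI\le\delta I.
\end{equation}
For $\kappa\ge0$ and $R\ge0$ define
\[
\eps(\kappa)=1+\kappa-\sqrt{\kappa(\kappa+2)},\qquad
\Theta(\kappa,R)=N-\frac N{\alpha_N}\Big(1-\frac{(1-\eps(\kappa)m)^2}{1+m+R\delta}\Big).
\]
The function $\eps$ is decreasing, takes values in $(0,1]$, and satisfies $\eps+1/\eps=2\kappa+2$. We write $\eps_0=\eps(\frac12)=\frac{3-\sqrt5}2$. The function $\Theta$ is increasing in $\kappa$ and non-increasing in $R$. Finally, let
\[
(R_N,\kappa_N)=\Big(\frac2{N+1},\frac12\Big)\ \text{ if }N\le5,\qquad
(R_N,\kappa_N)=\Big(\frac1{N+1},\frac N2-\frac65\Big)\ \text{ if }N\ge6.
\]
The next lemma collects all the numerical facts we need. It is proved in Appendix \ref{appB}.

\begin{lemma}\label{lemnum}
\begin{enumerate}
\item[(a)] $\Theta(\frac12,R_N)>\frac12$.
\item[(b)] If $\kappa\ge\frac12$ and $\kappa\ge\Theta(\kappa,R_N)$, then $\kappa\ge\kappa_N$.
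\item[(c)] If $0\le r\le1$ and $\kappa\ge\kappa_N+(N-\kappa_N)\frac{R_N}{R_N+r}$, then $\eps(\kappa)\le\frac14$. If also $N\ge4$, then $(N+2)\eps(\kappa)\le1+\frac{r^2}2$.
\end{enumerate}
\end{lemma}

\section{Reflection symmetry}\label{sec3}

Write $x=\tanh\tau\,v+\sech\tau\,\omega$, where $\tau\in\R$ and $\omega$ lies in the unit sphere $\Sph^{N-1}$ of $v^\perp$. Normalize $d\omega$ so that $dw=\sech^N\tau\,d\tau\,d\omega$. Then $d\mu=F\,d\tau\,d\omega$ with $F=g\sech^N\tau$. The aim of this section is the following result.

\begin{proposition}\label{propsym}
We have $F(-\tau,\omega)=F(\tau,\omega)$, and $-\partial_\tau\log F\ge\frac12\tanh\tau$ for $\tau>0$.
\end{proposition}

\subsection{Reflections on the cylinder}
Since $1-x\cdot x'=(\cosh(\tau-\tau')-\omega\cdot\omega')\sech\tau\sech\tau'$, equation \eqref{green} becomes
\begin{equation}\label{cyl}
\log F(\tau,\omega)=-\beta\int\log\big(\cosh(\tau-\tau')-\omega\cdot\omega'\big)\,d\mu(\tau',\omega')+(\beta-N)\log\cosh\tau+\text{const}.
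\end{equation}
We reflect across $\tau=\ell>0$. For $s>0$ put
\[
F_\pm=F(\ell\pm s,\omega),\qquad\lambda=\tanh\ell,\qquad\eta=\tanh s,\qquad
\vartheta=\frac12\log\frac{\cosh(\ell+s)}{\cosh(\ell-s)}=\artanh(\lambda\eta),
\]
and
\begin{equation}\label{Qdef}
Q_\ell(s,\omega)=\frac1{2\vartheta}\log\frac{F_-}{F_+}=N+\frac{\log g(\ell-s,\omega)-\log g(\ell+s,\omega)}{2\vartheta}.
\end{equation}
The function $Q$ extends continuously to $(\ell,s,\omega)\in(0,\infty)\times[0,\infty]\times\Sph^{N-1}$, with
\begin{equation}\label{Q0}
Q_\ell(0,\omega)=-\frac{\partial_\tau\log F(\ell,\omega)}{\tanh\ell}.
\end{equation}
In this section and in Appendix \ref{appA}, integrals with no measure indicated are taken over $(0,\infty)\times\Sph^{N-1}$ with respect to $ds\,d\omega$.

Fix $(s_0,\omega_0)$ with $0<s_0<\infty$, and let $\eta_0,\vartheta_0$ be the corresponding values of $\eta,\vartheta$. Set
\[
t=\omega_0\cdot\omega\,\sech s_0\sech s,\qquad U=\frac{\eta_0\eta}{1-t}.
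\]
Then $0<U<1$ away from $(s_0,\omega_0)$, and
\[
\log\frac{\cosh(s_0+s)-\omega_0\cdot\omega}{\cosh(s_0-s)-\omega_0\cdot\omega}=2\artanh U.
\]
Subtracting \eqref{cyl} at the points $(\ell\mp s_0,\omega_0)$ therefore gives
\begin{equation}\label{Qeq}
Q_\ell(s_0,\omega_0)=N-\beta+\frac\beta{\vartheta_0}\int(F_--F_+)\artanh U.
\end{equation}

\subsection{A lower bound from the moments}
Put
\[
y_\pm=\tanh(\ell\pm s)=\frac{\lambda\pm\eta}{1\pm\lambda\eta},\qquad
a_\pm=1-\lambda y_\pm=\frac{1-\lambda^2}{1\pm\lambda\eta},\qquad
D_i=a_-^iF_--a_+^iF_+\quad(i=0,1,2).
\]
We have $\eta a_\pm=\pm(y_\pm-\lambda)$ and $a_\pm\sech s=\sech\ell\sech(\ell\pm s)$. So \eqref{center} and \eqref{moments} give
\begin{equation}\label{Dmom}
\begin{aligned}
\int\eta D_1&=\int(\lambda-x_v)\,d\mu=\lambda,\\
\int\eta D_2&=\int(\lambda-x_v)(1-\lambda x_v)\,d\mu=\lambda(1+m),\\
\int\eta\sech s\;\omega\,D_2&=\sech\ell\int(\lambda-x_v)z\,d\mu=0,\\
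\int D_2&\le\int(1-\lambda x_v)^2d\mu\le1+m.
\end{aligned}
\end{equation}
If $F_-\ge F_+$, then all $D_i$ are nonnegative and $\sqrt{D_0D_2}\le D_1$. The following lemma, proved in Appendix \ref{appA}, controls the difference.

\begin{lemma}\label{lemloss}
If $Q_{\ell'}\ge\frac12$ for all $\ell'\ge\ell$, then $\int\eta\sqrt{D_0D_2}\ge\lambda(1-\eps_0m)$.
\end{lemma}

\begin{lemma}\label{lemkey}
If $Q_{\ell'}\ge\frac12$ for all $\ell'\ge\ell$, then $Q_\ell\ge\Theta(\frac12,0)$.
\end{lemma}

\begin{proof}
By \eqref{Dmom},
\[
d\pi=\frac{\eta(1-t)D_2}{\lambda(1+m)}\,ds\,d\omega
\]
is a probability measure. Also $\int\eta^2D_2\ge(\int\eta D_2)^2/\int D_2\ge\lambda^2(1+m)$, so $\int U\,d\pi\ge\lambda\eta_0$. The function
\[
\psi(U)=\frac U{\artanh U}=\Big(\frac12\int_{-1}^1\frac{d\xi}{1+\xi U}\Big)^{-1}
\]
is a harmonic mean of positive affine functions on $(-1,1)$, so it is concave. Being even, it decreases on $[0,1)$. By Jensen's inequality,
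\[
\int\frac{\eta^2D_2}{\artanh U}=\frac{\lambda(1+m)}{\eta_0}\int\psi(U)\,d\pi\le\frac{\lambda(1+m)}{\eta_0}\psi(\lambda\eta_0)=\frac{\lambda^2(1+m)}{\vartheta_0}.
\]
The Cauchy--Schwarz inequality and Lemma \ref{lemloss} now give
\[
\int D_0\artanh U\ge\frac{\vartheta_0}{\lambda^2(1+m)}\Big(\int\eta\sqrt{D_0D_2}\Big)^2\ge\vartheta_0\frac{(1-\eps_0m)^2}{1+m}.
\]
Insert this in \eqref{Qeq} and use $\beta\le N/\alpha_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsym}]
We first check that $Q_\ell\to N$ uniformly as $\ell\to\infty$. We have $|\partial_\tau\log g|\le C\sech\tau$ and $2\vartheta=\int_{\ell-s}^{\ell+s}\tanh\tau\,d\tau$. So the last fraction in \eqref{Qdef} is at most $C/\sinh(\ell/2)$ in absolute value when $s\le\ell/2$. When $s\ge\ell/2$, its numerator is bounded and $\vartheta\ge\artanh(\tanh^2(\ell/2))\to\infty$.

The function $\ell\mapsto\min Q_\ell$ is continuous. If it took the value $\frac12$, we could apply Lemma \ref{lemkey} at the largest such $\ell$. This would give $\frac12\ge\Theta(\frac12,0)\ge\Theta(\frac12,R_N)$, contrary to Lemma \ref{lemnum}(a). Hence $Q_\ell>\frac12$ for every $\ell>0$, and \eqref{Q0} gives the second assertion.

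Letting $\ell\to0$ we get $F(-s,\omega)\ge F(s,\omega)$ for $s>0$. Since
\[
\int\tanh s\,\big(F(-s,\omega)-F(s,\omega)\big)=-\int x_v\,d\mu=0,
\]
equality holds everywhere.
\end{proof}

\section{Estimates for the linearized equation}\label{sec4}

By Proposition \ref{propsym}, $g$ is a function of $z$ in the closed unit ball of $v^\perp$. Let $G=\nabla_z\log g$. For $e\perp v$, the function $x_v\,e\cdot G$ is the derivative of $\log g$ along the rotation field $x_ve-(e\cdot x)v$. It is therefore smooth on $\Sph^N$ and odd in $x_v$, so $G$ is continuous on the closed ball.

Let $V\subset v^\perp$ be the span of the values of $G$. Let $j=\dim V$, let $z_V$ be the projection of $z$ onto $V$, and let $r=|z_V|$. Then $g$ and $G$ depend only on $z_V$, so $\rk u\le j\le N$. Moreover $\mu$ is invariant under $O(V^\perp)$ and $v\in V^\perp$, so $M=mI$ on $V^\perp$. Hence
\begin{equation}\label{traceV}
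\int r^2d\mu=1-(N+1-j)m=\delta+jm.
\end{equation}

\subsection{Pointwise estimates}
For $e\perp v$ define
\[
q_e=N+(z-e)\cdot G,\qquad q=q_0,\qquad d\nu=x_v^2\,d\mu.
\]
The measure $\nu$ has mass $m$. Apply Lemma \ref{lemconf} to $X=v-x_vx+x_ve-(e\cdot x)v$. For this field,
\[
Xx_v=1-x_v^2-e\cdot z,\qquad Xz=x_v(e-z),\qquad\chi=x_vq_e.
\]
When $e=0$ we have $X=\partial_\tau$ and $\chi=-\partial_\tau\log F$, so Proposition \ref{propsym} gives $q\ge\frac12$.

In \eqref{lin}, write $y=y_vv+z'$ and average over the reflection $y_v\mapsto-y_v$. For $x_v\ne0$ we obtain
\begin{equation}\label{qeq}
q_e(x)+\beta-N=\beta\int\K(x,y)q_e(y)\,d\nu(y),
\end{equation}
where
\begin{equation}\label{Kbound}
\K(x,y)=\frac1{x_vy_v}\artanh\frac{x_vy_v}{1-z\cdot z'}\ge\frac1{1-z\cdot z'}.
\end{equation}
Taking $\varphi=x_v$ and $\varphi=x_vz$ in \eqref{ibp} gives
\begin{equation}\label{qmom}
\int q_e\,d\nu=1-m,\qquad\int(q_e+2)z\,d\nu=-(M-mI)e.
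\end{equation}
Taking $e=0$ and $\varphi=x_vr^2$, and using \eqref{traceV}, gives
\begin{equation}\label{qmom2}
\int(q+2)r^2d\nu=\delta+jm-b,\qquad\text{where }b:=\int r^2d\nu\le m.
\end{equation}
If $q_e\ge0$, the first identity in \eqref{qmom} also yields
\begin{equation}\label{sqrt}
\int\sqrt{q_e(q_e+2)}\,d\nu=1-\int\eps(q_e)\,d\nu.
\end{equation}

\begin{proposition}\label{proppoint}
On $\Sph^N$ we have $q\ge\kappa_N+(N-\kappa_N)\dfrac{R_N}{R_N+r}$.
\end{proposition}

\begin{proof}
Let $|e|\le R_N$, and suppose that $\kappa:=\min q_e\ge\frac12$. By \eqref{Kbound}, the Cauchy--Schwarz inequality, \eqref{qmom} and \eqref{sqrt},
\[
\int\K q_e\,d\nu\ge\frac{\big(\int\sqrt{q_e(q_e+2)}\,d\nu\big)^2}{\int(1-z\cdot z')(q_e(y)+2)\,d\nu(y)}
\ge\frac{(1-\eps(\kappa)m)^2}{1+m+z\cdot(M-mI)e}\ge\frac{(1-\eps(\kappa)m)^2}{1+m+R_N\delta}.
\]
So \eqref{qeq} and Lemma \ref{lemnum}(a) give $\kappa\ge\Theta(\kappa,R_N)>\frac12$.

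It follows that the set of $e$ with $\min q_e\ge\frac12$ is both open and closed in the ball $|e|\le R_N$. It contains $0$, so it is the whole ball. By Lemma \ref{lemnum}(b), $q_e\ge\kappa_N$ for all $|e|\le R_N$.

At a point where $r=0$ we have $q=N$. At a point where $r>0$, choose $e=-R_Nz_V/r$. Since $G\in V$, at that point
\[
\Big(1+\frac{R_N}r\Big)(q-N)=q_e-N\ge\kappa_N-N.
\]
This is the assertion.
\end{proof}

\subsection{A multiplicity estimate}

\begin{proposition}\label{propmult}
If $j\ge1$, then
\[
(1-\alpha)\Big(1+2m+\frac{\delta-b}j\Big)\ge\Big(1-\int\eps(q)\,d\nu\Big)^2.
\]
\end{proposition}

\begin{proof}
Let $d\sigma=q\,d\nu$. For $e\in V$ put $f=e\cdot G/q=(q-q_e)/q$. These functions are bounded and form a space of dimension $j$. By \eqref{qmom}, $\int f\,d\sigma=0$. By \eqref{qeq},
\[
qf=\beta\int\K(\cdot,y)f(y)\,d\sigma(y),\qquad q+\beta-N=\beta\int\K(\cdot,y)\,d\sigma(y).
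\]
Multiplying the second identity by $f$ and subtracting the first, we find
\[
\int\K(x,y)\big(f(x)-f(y)\big)\,d\sigma(y)=(1-\alpha)f(x).
\]
Choose a basis $f_1,\dots,f_j$ of this space, orthonormal in $L^2(\sigma)$, and let $\mathbf f=(f_1,\dots,f_j)$. Since $\K$ is symmetric and integrable with respect to $\sigma\otimes\sigma$,
\begin{equation}\label{m1}
\frac12\iint\K(x,y)\,|\mathbf f(x)-\mathbf f(y)|^2d\sigma\,d\sigma=(1-\alpha)j.
\end{equation}

Set $h=\sqrt{1+2/q}$ and $\Xi(x,y)=h(y)\mathbf f(x)-h(x)\mathbf f(y)$. By \eqref{qmom}, $\int h^2d\sigma=1+m$ and $\int h^2z\,d\sigma=0$. Using $\int\mathbf f\,d\sigma=0$ and \eqref{sqrt}, we compute
\begin{equation}\label{m2}
\frac12\iint\big(\mathbf f(x)-\mathbf f(y)\big)\cdot\Xi\,d\sigma\,d\sigma=j\int h\,d\sigma=j\Big(1-\int\eps(q)\,d\nu\Big)
\end{equation}
and
\[
\frac12\iint(1-z\cdot z')|\Xi|^2d\sigma\,d\sigma=j(1+m)-\Big|\int h\mathbf f\,d\sigma\Big|^2+\sum_{i=1}^j\Big|\int f_ihz\,d\sigma\Big|^2.
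\]
The functions $f_i$ and $h$ depend only on $z_V$, and $\sigma$ is invariant under $O(V^\perp\cap v^\perp)$. So $z$ may be replaced by $z_V$ in the last sum. By Bessel's inequality this sum is at most $\int h^2r^2d\sigma$, which is evaluated in \eqref{qmom2}. Hence
\begin{equation}\label{m3}
\frac12\iint(1-z\cdot z')|\Xi|^2d\sigma\,d\sigma\le j(1+2m)+\delta-b.
\end{equation}
By \eqref{Kbound} and the Cauchy--Schwarz inequality, the square of \eqref{m2} is at most the product of \eqref{m1} and \eqref{m3}. Divide by $j^2$.
\end{proof}

\section{Proofs of the main theorems}\label{sec5}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec51}
Let $u$ be non-constant, so that $j\ge1$. Since $\delta\geq0$, $b\le m$ and $\int\eps(q)\,d\nu<1$, Proposition \ref{propmult} forces $\alpha<1$. Suppose, for a contradiction, that $j\ge\frac1\alpha-1$. Then
\[
\frac{1-\alpha}N\le\frac{1-\alpha}j\le\alpha,
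\]
so the left side in Proposition \ref{propmult} is at most
\[
(1-\alpha)(1+2m)+\alpha\delta-\frac{1-\alpha}Nb=1-\big((N+3)\alpha-2\big)m-\frac{1-\alpha}Nb.
\]
As $b\le m$, this expression decreases in $\alpha$, and we may replace $\alpha$ by $\alpha_N$. The right side in Proposition \ref{propmult} is strictly larger than $1-2\int\eps(q)\,d\nu$. Therefore
\[
2\int\eps(q)\,d\nu>\frac{2m+b}{N+2}\quad\text{if }N\ge4,\qquad\quad2\int\eps(q)\,d\nu>\frac m2\quad\text{if }N=3.
\]
On the other hand, Proposition \ref{proppoint} and Lemma \ref{lemnum}(c) give $2\eps(q)\le\frac{2+r^2}{N+2}$ if $N\ge4$, and $2\eps(q)\le\frac12$ if $N=3$. Integrating against $\nu$ gives a contradiction in both cases. Thus $\rk u\le j<\frac1\alpha-1$.

If $N\ge2k+2$ and $N\geq3$, then $\frac1{k+2}\ge\alpha_N$, which gives the last assertion of Theorem \ref{thmB}. Under the hypotheses of Theorem \ref{thmA} we have $\alpha\ge\alpha_N$ and $\frac1\alpha-1\le2$, so $\rk u\le1$. \qed

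\subsection{Proofs of Corollary \ref{corD} and Theorem \ref{thmC}}
Let $k\ge1$ and $N\ge2k+1$. Let $\G$ be a closed subgroup of $O(N+1)$ with no nonzero invariant subspace of dimension at most $k$. Since $\G$ fixes no nonzero vector, every $\G$-invariant solution satisfies \eqref{center}. Theorem \ref{thmB} therefore applies to it even when $\alpha=1$.

\begin{lemma}\label{lemgroup}
A smooth $\G$-invariant function $u$ with $\rk u\le k$ is constant.
\end{lemma}

\begin{proof}
Let $V$ realize the rank of $u$, and let $\gamma\in\G$. Then $\gamma V$ realizes it too. Since $2k<N+1$, some unit vector $v$ is orthogonal to both subspaces. So $u$ is a function on the unit ball of $v^\perp$ whose gradient lies in $V\cap\gamma V$. By minimality, $\gamma V=V$. Thus $V$ is invariant, and $V=\{0\}$.
\end{proof}

\begin{lemma}\label{lempen}
If $\J_{\alpha,N}(u_0)<0$ for some $\G$-invariant $u_0\in H^{N/2}$, then \eqref{eq} has a non-constant $\G$-invariant solution with some parameter $\alpha'>\alpha$.
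\end{lemma}

\begin{proof}
Let $E(u)=\int uP_Nu\,dw$. Choose $c>0$ so small that $I=\J_{\alpha,N}+cE^2$ is negative at $u_0$. We minimize $I$ over $\G$-invariant functions of mean zero.

By Beckner's inequality, $I\ge\frac{\alpha-1}2E+cE^2$, so $I$ is coercive. The same inequality applied to $2u$ bounds $e^{Nu}$ in $L^2$ on bounded sets. Together with Rellich's theorem, this makes $\int e^{Nu}dw$ weakly sequentially continuous. Hence a minimizer $u$ exists. It is non-constant because $I(u)<0$.

The derivative $I'(u)$ is $\G$-invariant, and it vanishes on $\G$-invariant test functions. By averaging over $\G$, it vanishes identically. This is \eqref{eq} with parameter $\alpha'=\alpha+4cE(u)$.
\end{proof}

If $N\ge2k+2$ and $\alpha\ge\frac1{k+2}$, then Theorem \ref{thmB} and Lemma \ref{lemgroup} show that all $\G$-invariant solutions are constant. By Lemma \ref{lempen}, $\J_{\alpha,N}\ge0$ on $\G$-invariant functions. This proves the first part of Corollary \ref{corD}.

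Now let $\G=S_{k+2}\times O(N-k)$ act on $\R^{k+1}\oplus\R^{N-k}$, where $S_{k+2}$ permutes the vertices $p_1,\dots,p_{k+2}\in\Sph^k$ of a regular simplex. The two summands are irreducible and have dimension greater than $k$, so $\G$ satisfies our hypothesis. We use the usual test functions concentrating at the vertices. For $0<a<1$ let
\[
\phi_i=-\log(1-a\,p_i\cdot x),\qquad L=-\log(1-a^2),\qquad u_a=\sum_i\phi_i.
\]
Then $\int e^{N\phi_i}dw=e^{NL/2}$, and $P_N\phi_i=(N-1)!(g_i-1)$ with $g_i=e^{N\phi_i-NL/2}$.

As $a\to1$, the $\phi_i$ stay bounded in $L^1$, and both $\phi_i$ and $g_i$ stay bounded away from $p_i$. Hence $\int\phi_iP_N\phi_l\,dw=O(1)$ for $i\ne l$. From $\J_{1,N}(\phi_i)=0$ we get $E(\phi_i)=(N-1)!\,L+O(1)$. Since $u_a\ge\phi_1-(k+1)\log2$,
\[
\J_{\alpha,N}(u_a)\le\frac{(N-1)!}2\big((k+2)\alpha-1\big)L+O(1).
\]
This tends to $-\infty$ when $\alpha<\frac1{k+2}$, which completes the proof of Corollary \ref{corD}.

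For each such $\alpha$, Lemma \ref{lempen} gives a non-constant $\G$-invariant solution with parameter $\alpha'>\alpha$. It depends only on the component in $\R^{k+1}$, so its rank is exactly $k+1$ by Lemma \ref{lemgroup}. Theorem \ref{thmB} then forces $\alpha'<\frac1{k+2}$ if $N\ge2k+2$, and $\alpha'<\frac5{12}$ if $N=3$ and $k=1$. Letting $\alpha\uparrow\frac1{k+2}$ proves Theorem \ref{thmC}. \qed

\appendix

\section{Proof of Lemma \ref{lemloss}}\label{appA}

By \eqref{Qdef} and \eqref{Q0}, the hypothesis gives
\begin{equation}\label{hyp}
F_-\ge e^\vartheta F_+,\qquad\partial_s\log F_+\le-\tfrac12y_+.
\end{equation}
Put $W=e^{\vartheta/2}F_+$. Since $\int\eta D_1=\lambda$, it suffices to prove the two inequalities
\begin{equation}\label{two}
D_1-\sqrt{D_0D_2}\le\eps_0\lambda(y_+-y_-)W,\qquad\int\eta(y_+-y_-)W\le m.
\end{equation}

\subsection{The pointwise inequality}
Regard $D_1-\sqrt{D_0D_2}$ as a function of $F_->F_+$. Its derivative is
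\[
a_--\frac{D_2+a_-^2D_0}{2\sqrt{D_0D_2}}\le0,
\]
so we may assume that $F_-=e^\vartheta F_+$. Then
\[
D_1^2-D_0D_2=F_+F_-(a_--a_+)^2=Y^2,\qquad Y:=(a_--a_+)W=\lambda(y_+-y_-)W.
\]
Since $a_-=e^{2\vartheta}a_+$, we have $D_1/Y=\sinh(3\vartheta/2)/\sinh\vartheta\ge\frac32$. Hence
\[
D_1-\sqrt{D_1^2-Y^2}=\eps(D_1/Y-1)\,Y\le\eps_0Y.
\]

\subsection{The integral inequality}
Let a prime denote $\partial_s$. By \eqref{hyp} and $e^\xi\ge1+\xi$,
\[
m=\int(y_+^2F_++y_-^2F_-)\ge\int W\big(e^{-\vartheta/2}y_+^2+e^{\vartheta/2}y_-^2\big)\ge\int W\Big(y_+^2+y_-^2-\frac\vartheta2(y_+^2-y_-^2)\Big).
\]
So it is enough to show that $\int W\Lambda'\ge0$, where $\Lambda(s)$ is defined by
\[
\Lambda(0)=0,\qquad\Lambda'=y_+^2+y_-^2-\eta(y_+-y_-)-\frac\vartheta2(y_+^2-y_-^2).
\]
The formulas for $y_\pm$ give
\begin{gather*}
y_++y_-=2\vartheta',\qquad y_+-y_-=\frac{1-\lambda^2}\lambda\sinh2\vartheta,\\
(y_+-y_-)'=2-y_+^2-y_-^2,\qquad2-\eta(y_+-y_-)=\frac{2\vartheta'}\lambda.
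\end{gather*}
Integrating, we obtain
\[
\lambda\Lambda=2\vartheta-(1-\lambda^2)\Big(\frac34\sinh2\vartheta+\frac\vartheta2\cosh2\vartheta\Big).
\]
Since $\vartheta\le\ell$, the function $\Lambda$ is bounded and $1-\lambda^2\le\sech^2\vartheta$. Therefore
\[
4\lambda\Lambda\cosh^2\vartheta\ge2\vartheta(2+\cosh2\vartheta)-3\sinh2\vartheta\ge0.
\]
The last step is the hyperbolic Cusa--Huygens inequality, which follows by comparing Taylor coefficients.

Finally, \eqref{hyp} gives $(\log W)'\le-\frac12y_++\frac14(y_++y_-)\le0$, and $W\to0$ as $s\to\infty$. Hence $\int W\Lambda'=-\int W'\Lambda\ge0$. This proves \eqref{two}. \qed

\section{Proof of Lemma \ref{lemnum}}\label{appB}

\subsection{Parts (a) and (b) for $N\le5$}
Part (b) is trivial here. Since $1+m+R_N\delta=1+\frac2{N+1}-m$, part (a) is equivalent to
\[
(1-\eps_0m)^2>c_N\Big(1+\frac2{N+1}-m\Big),\qquad c_N=1-\alpha_N+\frac{\alpha_N}{2N}.
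\]
We have $c_3=\frac{47}{72}$, $c_4=\frac{17}{24}$, $c_5=\frac{26}{35}$ and $\eps_0<\frac5{13}$. For $N=3,4,5$ respectively, the difference of the two sides is thus at least
\[
\frac1{48}-\frac{109}{936}m+\frac{25}{169}m^2,\qquad
\frac1{120}-\frac{19}{312}m+\frac{25}{169}m^2,\qquad
\frac1{105}-\frac{12}{455}m+\frac{25}{169}m^2.
\]
The first polynomial decreases on $[0,\frac14]$, and at $\frac14$ it equals $47(\frac{47}{2704}-\frac5{288})>0$. The other two have negative discriminant.

\subsection{Parts (a) and (b) for $N\ge6$}
Now $1+m+R_N\delta=\frac{N+2}{N+1}$. Write $\eps=\eps(\kappa)$. From $(1-\eps m)^2\ge1-\frac{2\eps}{N+1}$ we get
\[
\Theta(\kappa,R_N)\ge\frac N2(1-2\eps).
\]
For $\kappa=\frac12$ the right side is at least $3(\sqrt5-2)>\frac12$, which proves (a).

In (b) we have $\eps\le\eps_0$ and $\kappa=(1-\eps)^2/(2\eps)$, so
\[
(1-\eps)^2-N\eps(1-2\eps)\ge0.
\]
This convex quadratic is negative at $\eps_0$, by the inequality just proved. At $\frac1{N-1}$ it equals $\frac{4-N}{(N-1)^2}<0$. Hence $\eps<\frac1{N-1}$, and $\kappa\ge\frac N2-\frac N{N-1}\ge\frac N2-\frac65$.

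\subsection{Part (c)}
For $N=3,4,5$ the hypothesis gives $\kappa\ge\frac43,\frac32,\frac{13}8$ respectively, and for $N\ge6$ it gives $\kappa\ge\frac95$. Since $\eps(\frac98)=\frac14$ and $\eps(\frac85)=\frac15$, we get $\eps\le\frac14$ in all cases and $\eps\le\frac15$ for $N\ge6$.

We now use $1/\eps=2\kappa+2-\eps$. For $N\ge6$ we also use $\frac{N+2}{1+(N+1)r}\ge\frac8{1+7r}$. This gives
\[
\frac1\eps\ge\frac{11}4+\frac{14}{2+5r}\quad(N=4),\qquad
\frac1\eps\ge\frac{11}4+\frac9{1+3r}\quad(N=5),\qquad
\frac1\eps\ge N-\frac35+\frac8{1+7r}\quad(N\ge6).
\]
We must show that $(2+r^2)$ times each lower bound is at least $2(N+2)$. In the third case the difference is non-decreasing in $N$, so $N=6$ suffices. After clearing denominators, the three claims say that
\[
55r^3+78r^2-130r+60,\qquad33r^3+47r^2-102r+38,\qquad189r^3+67r^2-182r+54
\]
are nonnegative on $[0,1]$. Use $r^3\ge0$, $r^3\ge\frac43r-\frac{16}{27}$ and $r^3\ge\frac34r-\frac14$ respectively. The cubics are then bounded below by
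\[
78r^2-130r+60,\qquad47r^2-58r+\frac{166}9,\qquad67r^2-\frac{161}4r+\frac{27}4,
\]
and each of these has negative discriminant. \qed

\begin{thebibliography}{99}
\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, Ann. of Math. 138 (1993), 213--242.
\bibitem{CY} S.-Y. A. Chang and P. C. Yang, Extremal metrics of zeta function determinants on 4-manifolds, Ann. of Math. 142 (1995), 171--212.
\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.
\bibitem{GHLWXY} C. Gui, Y. Hu, T. Li, J. Wei, Z. Xie and Z. Ye, Rigidity of a $Q$-curvature-type problem on $\Sph^N$ in every dimension $N\ge3$, arXiv:2610.11338.
\bibitem{GHX} C. Gui, Y. Hu and W. Xie, Improved Beckner's inequality for axially symmetric functions on $\Sph^n$, J. Funct. Anal. 282 (2022); arXiv:2109.13924.
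\bibitem{GLWY1} C. Gui, T. Li, J. Wei and Z. Ye, A positive answer to the generalized Chang--Yang conjecture on $\Sph^N$, arXiv:2608.13497.
\bibitem{GLWY2} C. Gui, T. Li, J. Wei and Z. Ye, Axially symmetric rigidity for a $Q$-curvature-type equation on $\Sph^N$, arXiv:2609.26227.
\bibitem{GM1} C. Gui and A. Moradifam, The sphere covering inequality and its applications, Invent. Math. 214 (2018), 1169--1204.
\bibitem{GM2} C. Gui and A. Moradifam, Symmetry and rigidity results for the mean field equation and Hawking mass on $\Sph^2$, arXiv:2605.15448.
\bibitem{GW} C. Gui and J. Wei, On a sharp Moser--Aubin--Onofri inequality for functions on $S^2$ with symmetry, Pacific J. Math. 194 (2000), 349--358.
\bibitem{LLWY} H. Li, T. Li, J. Wei and W. Yang, Uniqueness and symmetry breaking for singular $Q$-curvature equations in $\R^n$, arXiv:2610.11056.
\bibitem{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.
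\bibitem{SSTW} Y. Shi, J. Sun, G. Tian and D. Wei, Uniqueness of the mean field equation and rigidity of Hawking mass, Calc. Var. Partial Differential Equations 58 (2019).
\bibitem{WX} J. Wei and X. Xu, On conformal deformations of metrics on $S^n$, J. Funct. Anal. 157 (1998), 292--325.
\bibitem{Zh} S. Zhang, The moving plane method and the uniqueness of high order elliptic equation with GJMS operator, arXiv:2208.13119.
\end{thebibliography}

\end{document}
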